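# Two-Point Distortion of Harmonic Lifts for General Nehari Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chuaqui, Duren, and Osgood proved a two-point distortion theorem for lifts of harmonic mappings to minimal surfaces, sharp for the Nehari function $(1-x^2)^{-2}$. We give a stronger inequality, valid for every Nehari function, and show that it is equivalent to a pointwise Schwarzian bound. For a class of Nehari functions containing the classical ones, it is attained along diameters and is best possible up to a bounded factor at every pair of points. We also obtain a sharp upper bound for the distortion and two covering theorems.

## §1. Introduction.

A two-point distortion theorem measures how far apart a univalent mapping keeps the images of two given points. Blatter [2] proved such a theorem for all univalent functions in the unit disk $\mathbb D$. Chuaqui and Pommerenke [11] proved one for functions whose Schwarzian derivative satisfies $|\mathcal Sf(z)|\le2(1-|z|^2)^{-2}$, and showed that their inequality characterizes this class. Chuaqui, Duren, and Osgood [7] then treated lifts of harmonic mappings under general bounds of Nehari type. Our purpose is to find the true size of the distortion under these general bounds, at arbitrary pairs of points.

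A *Nehari function* is a positive continuous even function $p$ on $(-1,1)$ such that $(1-x^2)^2p(x)$ is nonincreasing on $[0,1)$ and every nontrivial solution of $u''+pu=0$ has at most one zero. It is *extremal* if no multiple $cp$ with $c>1$ is a Nehari function. The classical examples $(1-x^2)^{-2}$, $\pi^2/4$, and $2(1-x^2)^{-1}$ are extremal. By Nehari's theorem [12], a locally univalent meromorphic function with $|\mathcal Sf(z)|\le2p(|z|)$ is univalent in $\mathbb D$. Let $u_0$ be the solution with $u_0(0)=1$, $u_0'(0)=0$. It is even and positive, and $F(x)=\int_0^xu_0^{-2}$ satisfies $\mathcal SF=2p$. We write $d(z_1,z_2)$ for distance in the hyperbolic metric $|dz|/(1-|z|^2)$.

Throughout, a *harmonic mapping* is a function $f=h+\overline g$ with $h,g$ analytic, $\lambda=|h'|+|g'|>0$, and $g'/h'$ the square of a meromorphic function. Its Weierstrass–Enneper lift $\widetilde f:\mathbb D\to\mathbb R^3$ is a conformal harmonic immersion with metric $\lambda|dz|$. With $\sigma=\log\lambda$, its Gauss curvature is $K=-\lambda^{-2}\Delta\sigma\le0$ and its Schwarzian is $\mathcal Sf=2(\sigma_{zz}-\sigma_z^2)$. It was shown in [6] that $\widetilde f$ is univalent if
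$$|\mathcal Sf(z)|+\lambda(z)^2|K|\le2p(|z|),\qquad z\in\mathbb D.\tag1$$
The main theorem of [7] is the following.

**Theorem A.** *If (1) holds for an extremal Nehari function $p$, then*
$$|\widetilde f(z_1)-\widetilde f(z_2)|\ge\left\{\frac{\lambda(z_1)\lambda(z_2)}{F'(|z_1|)F'(|z_2|)}\right\}^{1/2}d(z_1,z_2).$$

The later paper [5] treats $p=c(1-x^2)^{-2}$ with $c>1$. It gives sharp lower and upper bounds for analytic functions and extends the lower bound to lifts. Stowe [14] and Chuaqui [4] generalized the criterion (1) to other conformal metrics. The convexity argument of [4, §§4–5] allows $d$ in Theorem A to be replaced by the larger distance $d_F$ in the metric $F'(|z|)|dz|$, and we regard that estimate as known. The results of [3] concern planar harmonic mappings under different hypotheses.

For a smooth regular curve $\varphi$ in $\mathbb R^n$, with arclength $s$ and curvature $k$, the *Ahlfors Schwarzian* can be written [9] as
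$$S_1\varphi=\mathcal Ss+\tfrac12|\varphi'|^2k^2.\tag2$$
It is invariant under Möbius transformations of $\mathbb R^n$ [1]. For the curve $t\mapsto\widetilde f(z+te^{i\theta})$, its value at $t=0$ is
$$\mathcal N_\theta f(z)=\operatorname{Re}\{e^{2i\theta}\mathcal Sf(z)\}+\tfrac12\lambda(z)^2\bigl(|K|+k_\theta^2\bigr),\tag3$$
where $k_\theta$ is the normal curvature of the surface in the direction of the curve; see [6] or [4, Lemma 4.2]. Put $\mathcal Nf=\max_\theta\mathcal N_\theta f$. Since $k_\theta^2\le|K|$,
$$|\mathcal Sf|+\tfrac12\lambda^2|K|\le\mathcal Nf\le|\mathcal Sf|+\lambda^2|K|.\tag4$$
Thus (1) implies $\mathcal Nf(z)\le2p(|z|)$, and $\mathcal Nf=|\mathcal Sf|$ when $f$ is analytic.

In §2 we prove a two-point inequality that is equivalent to $\mathcal Nf\le2p$ and that contains both Theorem A and its version with $d_F$. The inequality itself is a short step from the method of [7]. The main work is in §3, where we construct nearly extremal mappings for each pair of points. For nondecreasing $p$ this determines the best lower bound up to a bounded factor, apart from one case described after Theorem 2. We do not find the exact best bound at a general pair. In §4 we extend the sharp upper bound of [5] to lifts, prove a Euclidean covering theorem, and remove a monotonicity hypothesis from the covering theorem of [7].

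## §2. Distortion along geodesics.

With $x=\tanh t$, put
$$Q(t)=(1-x^2)^2p(x),\qquad y_0(t)=\frac{u_0(x)}{\sqrt{1-x^2}}=\{(1-x^2)F'(x)\}^{-1/2}.$$
Then $Q$ is even and nonincreasing on $[0,\infty)$, with a limit $Q_\infty$, and $y_0''=(1-Q)y_0$. Let $\lambda^*(z)=(1-|z|^2)\lambda(z)$, and define
$$D_f(z_1,z_2)=\frac{|\widetilde f(z_1)-\widetilde f(z_2)|}{\{\lambda^*(z_1)\lambda^*(z_2)\}^{1/2}}.$$

Given $z_1\ne z_2$, let $\tau$ be the hyperbolic distance from the origin to the complete geodesic through them. After a rotation, this geodesic is
$$\gamma(t)=T(\tanh t),\qquad T(w)=\frac{w+i\rho}{1-i\rho w},\qquad\rho=\pm\tanh\tau,$$
with $z_j=\gamma(t_j)$ and $t_2-t_1=d=d(z_1,z_2)$. The distance $r(t)=d(0,\gamma(t))$ satisfies
$$\cosh2r(t)=\cosh2\tau\,\cosh2t.\tag5$$
For a continuous function $B$, real or complex, let $y[B]$ be the value at $t_2$ of the solution of
$$y''=(1-B)y,\qquad y(t_1)=0,\quad y'(t_1)=1.$$
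By the Sturm comparison theorem, $y[B]$ is positive for real $B\le Q$ and decreases as $B$ increases. Since $r(t)\ge|t|$, we have $Q\circ r\le Q$. Our lower bound is the positive number
$$Y_p(z_1,z_2)=y[Q\circ r].$$

**Theorem 1.** *Let $p$ be any Nehari function. A harmonic mapping satisfies $\mathcal Nf(z)\le2p(|z|)$ in $\mathbb D$ if and only if*
$$D_f(z_1,z_2)\ge Y_p(z_1,z_2)\qquad\text{for all distinct }z_1,z_2\in\mathbb D.$$
*In particular, this inequality follows from (1).*

**Corollary.** *Suppose that $\mathcal Nf(z)\le2p(|z|)$.*

(a) *With $x=\tanh(d/2)$,*
$$D_f(z_1,z_2)\ge\frac{2F(x)}{(1-x^2)F'(x)}.$$

(b) *If $p$ is extremal, then $d(z_1,z_2)$ in Theorem A may be replaced by $\int F'(|z|)\,|dz|$, taken along the hyperbolic segment from $z_1$ to $z_2$. This integral is at least $d_F(z_1,z_2)\ge d(z_1,z_2)$.*

Suppose that $p$ extends analytically to $\mathbb D$ with $|p(z)|\le p(|z|)$, as the classical examples do. Then $F$ satisfies (1), and $D_F=Y_p$ at every pair of real points. So Theorem 1 is sharp along diameters, and part (a) is the best bound that depends only on $d$. For $p=2(1-x^2)^{-1}$, part (a) reads
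$$D_f\ge\tanh(d/2)+(d/2)\operatorname{sech}^2(d/2).$$

The first assertion of the following lemma is taken from the proof of [7, Theorem 2].

**Lemma 1.** *For a smooth regular curve $\varphi$ and $t\ge t_1$, let*
$$v(t)=|\varphi(t)-\varphi(t_1)|\,\{|\varphi'(t)||\varphi'(t_1)|\}^{-1/2}.$$
*Then $v''+\frac12(S_1\varphi)v\ge0$ wherever $v>0$, and*
$$v(t_1+\xi)=\xi-\tfrac1{12}S_1\varphi(t_1)\,\xi^3+O(\xi^4).$$

*Proof.* Invert the curve about $\varphi(t_1)$, and let $s$ be arclength on the inverted curve. Then $v$ is a constant multiple of $(s')^{-1/2}$, so $v''+\frac12(\mathcal Ss)v=0$. By (2) and Möbius invariance, $\mathcal Ss\le S_1\varphi$.

Now let $s$ be arclength on $\varphi$ itself, measured from $t_1$. The function $s\,\{s'\,s'(t_1)\}^{-1/2}$ solves $u''+\frac12(\mathcal Ss)u=0$, so it equals $\xi-\frac1{12}\mathcal Ss(t_1)\xi^3+O(\xi^4)$. The chord has length $s-k(t_1)^2s^3/24+O(s^4)$. The expansion follows from (2). ∎

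*Proof of Theorem 1.* The formula $\gamma(\zeta)=T(\tanh\zeta)$ maps the strip
$$\Omega=\{\zeta=t+i\eta:|\eta|<\pi/4\}$$
conformally onto $\mathbb D$, and the hyperbolic metric becomes $|d\zeta|/\cos2\eta$. The lift $X=\widetilde f\circ\gamma$ has conformal factor $\lambda_X=(\lambda^*\circ\gamma)/\cos2\eta$. Its Schwarzian is $2\psi-2$, where
$$2\psi=(\mathcal Sf\circ\gamma)\,\gamma'^2.$$
Applying (3) to $X$ on the real axis gives $S_1X=2B_f-2$, where
$$B_f(t)=\tfrac12(1-|z|^2)^2\,\mathcal N_\theta f(z),\qquad z=\gamma(t),\quad\theta=\arg\gamma'(t).$$

If $\mathcal Nf\le2p$, then $B_f\le Q\circ r$. By Lemma 1, the function $v(t)=D_f(z_1,\gamma(t))$ satisfies $v''\ge(1-B_f)v$. Sturm comparison yields
$$D_f(z_1,z_2)\ge y[B_f]\ge Y_p(z_1,z_2).\tag6$$

Conversely, as $t_2\to t_1$,
$$D_f=d+\tfrac16\bigl(1-B_f(t_1)\bigr)d^3+o(d^3),\qquad Y_p=d+\tfrac16\bigl(1-Q(r(t_1))\bigr)d^3+o(d^3).$$
So the two-point inequality forces $B_f(t_1)\le Q(r(t_1))$. The point and the direction are arbitrary, and hence $\mathcal Nf\le2p$. ∎

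*Proof of the Corollary.* (a) Put $\mathcal F(t)=F(\tanh t)$, an odd increasing function. We have
$$Y_p\ge y[Q]=y_0(t_1)y_0(t_2)\bigl(\mathcal F(t_2)-\mathcal F(t_1)\bigr).$$
It suffices to show that, for fixed $d$, the right side is least when $t_1=-t_2$. By symmetry assume $t_1+t_2\ge0$.

Let $y,\widetilde y$ solve $y''=(1-Q)y$ with $y(t_1)=\widetilde y(t_2)=0$ and $y'(t_1)=-\widetilde y'(t_2)=1$. When $[t_1,t_2]$ is translated to the right, the derivative of $y[Q]$ is
$$y'(t_2)+\widetilde y'(t_1)=-\int_{t_1}^{t_2}y\widetilde y\,dQ,$$
because $y'\widetilde y'-(1-Q)y\widetilde y$ has differential $y\widetilde y\,dQ$. The product $y\widetilde y$ is a positive multiple of $y_0^2\,(\mathcal F-\mathcal F(t_1))(\mathcal F(t_2)-\mathcal F)$. For $0<t<-t_1$ it is therefore at least as large at $t$ as at $-t$. Since $Q$ is even and nonincreasing on $[0,\infty)$, the derivative is nonnegative.

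(b) For extremal $p$, the function $(1-x^2)F'(x)$ is nondecreasing on $[0,1)$; see [10]. Hence $d_F\ge d$, and $k=-y_0'/y_0\ge0$ on $[0,\infty)$. From $k'=k^2+Q-1$ and $k(0)=0$ we get $k(r)\ge r(Q(r)-1)$. Therefore
$$2k(r)\coth2r\ge k(r)/r\ge Q(r)-1.$$
If $\tau>0$, then (5) gives $r''=2(1-r'^2)\coth2r$, so $\omega=y_0\circ r$ satisfies
$$\omega''-(1-Q(r))\,\omega=-(1-r'^2)\bigl[2k(r)\coth2r+1-Q(r)\bigr]\omega\le0.$$
If $\tau=0$, then $\omega=y_0$ and the left side vanishes. In either case Sturm comparison gives
$$Y_p\ge\omega(t_1)\omega(t_2)\int_{t_1}^{t_2}\omega^{-2}\,dt.$$
This is the assertion, since $\omega^{-2}dt=F'(|z|)|dz|$ along $\gamma$. ∎

We shall also need a gradient bound. For analytic functions it is due to Pommerenke [13].

**Lemma 2.** *Suppose that*
$$|\mathcal Sf(z)|+\tfrac12\lambda(z)^2|K|\le2c\,(1-|z|^2)^{-2},\tag7$$
*and let $\beta=\sqrt{1+c}$. Then $(1-|z|^2)\,|\partial_z\log\lambda^*|\le\beta$ in $\mathbb D$.*

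By (4), the condition $\mathcal Nf\le2p$ implies (7) with $c=p(0)$.

*Proof.* On the real axis put $A=\partial_\zeta\log\lambda_X=\gamma'\,\partial_z\log\lambda^*$ and $\mu^2=\lambda_X^2|K|$. Then $|A|$ is the quantity to be estimated. The definitions of $\mathcal Sf$ and $K$, together with (7), give
$$A'=A^2+\psi-1+\tfrac14\mu^2,\qquad|\psi|+\tfrac14\mu^2\le c.\tag8$$
At a point where $A\ne0$, choose $\gamma$ in the direction of the gradient of $\lambda^*$. Then $A>0$ at that point, so $|A|'\ge|A|^2-\beta^2$ there. This inequality therefore holds along every gradient line of $\lambda^*$, parametrized by hyperbolic arclength. If $|A|>\beta$ somewhere, then $|A|$ blows up within a finite hyperbolic distance, which is impossible. ∎

## §3. The best lower bound.

Let $m_p(z_1,z_2)$ be the infimum of $D_f(z_1,z_2)$ over all harmonic mappings satisfying (1). Theorem 1 shows that $m_p\ge Y_p$, and we now estimate $m_p$ from above. Let $Y_p^*$ be defined as $Y_p$ is, with the same $t_1,t_2$, but with $\tau$ replaced by $\max\{\tau,1\}$ in (5). The letter $C$ denotes positive constants depending only on $p$.

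**Theorem 2.** *Let $p$ be a Nehari function that is nondecreasing on $[0,1)$.*

(a) *For all pairs with $\tau>0$,*
$$Y_p\le m_p\le Y_p\exp\bigl\{C(1+\tau^{-2})(Q(\tau)-Q_\infty)\bigr\}.$$

(b) *Suppose that $p$ is not extremal, or that*
$$p(x)=\int_{[0,1]}\frac{d\nu(a)}{(1-ax^2)^2}\tag9$$
*for a finite positive measure $\nu$. Then for all pairs,*
$$Y_p\le m_p\le Y_p\exp\bigl\{C(Q(\tau)-Q_\infty)\bigr\}.$$

(c) *For all pairs, $m_p\le CY_p^*$. If $p$ is not real-analytic on $(-1,1)$, then also $m_p\ge Y_p^*/C$.*

The three classical functions have the form (9), with $\nu$ a point mass at $1$, a point mass at $0$, and $2\,da$, respectively. For them Theorem 1 is best possible up to a bounded factor at every pair of points. For every nondecreasing $p$, the ratio $m_p/Y_p$ tends to $1$ as $\tau\to\infty$, uniformly in $t_1,t_2$.

Theorem 2 leaves the order of $m_p$ undetermined only when $p$ is extremal, real-analytic, and not of the form (9), and then only as $\tau\to0$.

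All the mappings we construct are analytic, so the theorem also holds for the best bound among analytic functions. Let $\psi$ be analytic in $\Omega$ with
$$|\psi(\zeta)|\cos^22\eta\le Q\bigl(d(0,\gamma(\zeta))\bigr).\tag{10}$$
A meromorphic solution $f$ of $(\mathcal Sf\circ\gamma)\gamma'^2=2\psi$ then satisfies $|\mathcal Sf(z)|\le2p(|z|)$. It is univalent by Nehari's theorem, so it omits a value, and after a Möbius transformation it is analytic. With $X=f\circ\gamma$, the function $(X-X(t_1))\{X'X'(t_1)\}^{-1/2}$ solves $y''=(1-\psi)y$. Hence
$$m_p\le|y[\psi]|\qquad\text{whenever (10) holds.}\tag{11}$$

The next lemma produces functions $\psi$ that are close to $Q\circ r$ on the real axis. The one after it compares the corresponding solutions.

**Lemma 3.** *Let $M$ be a positive even function such that, on $[0,\infty)$, $M$ is nonincreasing and $e^{4t}M(t)$ is nondecreasing. Then there is an analytic function $\psi$ in $\Omega$, positive on $\mathbb R$, with $|\psi(t+i\eta)|\le M(t)$ and*
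$$\int_{\mathbb R}(M-\psi)\,dt\le544\,\bigl(M(0)-M(\infty)\bigr).$$

*Proof.* Let
$$J(\zeta)=\frac1{1+e^{-2\zeta}}+\frac{\sqrt2}{\cosh\zeta}.$$
In $\Omega$ the real part of the first term is positive and at least $1-e^{-2t}$. The real part of the second is at least $e^{-|t|}$. Thus $\operatorname{Re}J(t+i\eta)\ge\chi(t)$, where $\chi$ is the indicator function of $[0,\infty)$. On the real axis, $J(t)-\chi(t)\le4e^{-|t|}$.

The function $\ell=-M'/M$ satisfies $0\le\ell\le4$ almost everywhere on $[0,\infty)$. Define
$$\psi(\zeta)=M(0)\exp\Bigl\{-\int_0^\infty\bigl[J(\zeta-s)+J(-\zeta-s)\bigr]\ell(s)\,ds\Bigr\}.$$
The integral converges locally uniformly, and $\psi$ is even and positive on $\mathbb R$. Also
$$|\psi(t+i\eta)|\le M(0)\exp\Bigl\{-\int_0^{|t|}\ell\Bigr\}=M(t).$$
For $t\ge0$,
$$\log\frac{M(t)}{\psi(t)}\le8\int_0^\infty e^{-|t-s|}\ell(s)\,ds=8\int_0^\infty e^{-\xi}\Lambda(t,\xi)\,d\xi,$$
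where
$$\Lambda(t,\xi)=\log\frac{M((t-\xi)^+)}{M(t+\xi)}\le8\xi.$$
Since $\Lambda\le(1+\Lambda)(1-e^{-\Lambda})$ and $M(t)\le M((t-\xi)^+)$,
$$M(t)\Lambda(t,\xi)\le(1+8\xi)\bigl[M((t-\xi)^+)-M(t+\xi)\bigr].$$
Monotonicity alone gives
$$\int_0^\infty\bigl[M((t-\xi)^+)-M(t+\xi)\bigr]dt\le2\xi\bigl(M(0)-M(\infty)\bigr).\tag{12}$$
Now use $M-\psi\le M\log(M/\psi)$, the evenness of $M-\psi$, and $32\int_0^\infty\xi(1+8\xi)e^{-\xi}d\xi=544$. ∎

If $Q$ is constant, then condition (1) is Möbius invariant and $m_p=Y_p=Y_p^*$. So assume from now on that $Q$ is not constant. Then $Q_\infty<1$. Otherwise $y_0$ would be positive and concave on $\mathbb R$, hence constant, which gives $Q\equiv1$. Fix $b>0$ with $Q(b)<\min\{1,Q(0)\}$. If $p$ is not real-analytic, take $b$ so large that $Q$ is not real-analytic on $(-b,b)$.

**Lemma 4.** *Let $B\le Q$ be real and continuous, with $I=\int_{-b}^b(Q-B)\,dt>0$, and put $\alpha^2=1+1/I$. Let $\delta=\delta_1+i\delta_2$ be continuous, with $\delta_1\ge0$ and $\delta_2$ odd. Then*
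$$|y[B-\delta]|\le y[B]\exp\bigl\{C\alpha^2\|\delta_1\|_1+C\alpha\|\delta_2\|_1\bigr\},$$
*where the norms are those of $L^1(\mathbb R)$. If $p$ is not extremal, this holds with $\alpha=1$, even when $I=0$.*

*Proof.* For complex-valued Lipschitz functions $\phi$ of compact support, put
$$\mathcal E_B(\phi)=\int\bigl(|\phi'|^2+(1-B)|\phi|^2\bigr)dt.$$
Integration by parts gives $\mathcal E_Q(\phi)=\int y_0^2\,|(\phi/y_0)'|^2dt$. By the Cauchy–Schwarz inequality,
$$\max_{[-b,b]}|\phi|^2\le C\bigl(\mathcal E_Q(\phi)+|\phi(s)|^2\bigr),\qquad|s|\le b.$$
Moreover,
$$\int\bigl(|\phi'|^2+(1-Q(b))|\phi|^2\bigr)dt\le\mathcal E_Q(\phi)+Q(0)\int_{-b}^b|\phi|^2dt,$$
and the left side controls $\|\phi\|_\infty^2$. Hence
$$\|\phi\|_\infty^2\le C\bigl(\mathcal E_Q(\phi)+|\phi(s)|^2\bigr),\qquad|s|\le b.$$

We use this inequality twice. First average it over $s$ with weight $Q-B$. Then apply it with $s=0$ to the odd part of $\phi$, which is $\mathcal E_Q$-orthogonal to the even part. The results are
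$$\|\phi\|_\infty\le C\alpha\,\mathcal E_B(\phi)^{1/2},\qquad|\phi(t)-\phi(-t)|\le C\,\mathcal E_B(\phi)^{1/2}.\tag{13}$$
If $cp$ is a Nehari function for some $c>1$, then $\mathcal E_{cQ}\ge0$, and so $\mathcal E_B\ge\mathcal E_Q\ge(1-1/c)\mathcal E_0$. In that case (13) holds with $\alpha=1$.

For $0\le\varepsilon\le1$, consider the operator $-d^2/dt^2+1-B+\varepsilon\delta$ on $[t_1,t_2]$ with zero boundary values. The real part of its form is at least $\mathcal E_B$, so $y[B-\varepsilon\delta]\ne0$. Let $\mathcal G(s,t)=\mathcal G(t,s)$ be its Green function, extended by zero outside $[t_1,t_2]^2$. Variation of parameters gives
$$\frac d{d\varepsilon}\log y[B-\varepsilon\delta]=\int\delta(t)\,\mathcal G(t,t)\,dt.\tag{14}$$

For $\phi=\mathcal G(\cdot,t)$, testing the equation against $\overline\phi$ and taking real parts gives $\mathcal E_B(\phi)\le|\phi(t)|$. By (13), $|\mathcal G(t,t)|\le C\alpha^2$.

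For $\phi=\mathcal G(\cdot,t)+\mathcal G(\cdot,-t)$, the same test gives $\mathcal E_B(\phi)\le|\phi(t)+\phi(-t)|$, so that $\mathcal E_B(\phi)^{1/2}\le C\alpha$. By symmetry of $\mathcal G$ and (13),
$$|\mathcal G(t,t)-\mathcal G(-t,-t)|=|\phi(t)-\phi(-t)|\le C\alpha.$$
Since $\delta_2$ is odd, the modulus of (14) is at most $C\alpha^2\|\delta_1\|_1+C\alpha\|\delta_2\|_1$. Integrating in $\varepsilon$ completes the proof. ∎

*Proof of Theorem 2.* We first estimate $\alpha$ for $B=Q\circ r$. Fix $\xi_0>0$ with $Q(\xi_0)>Q(b)$, and let $\xi=\min\{\xi_0,\frac12\log\cosh2\tau\}$. By (5), $r(t)\ge|t|+\xi$. Therefore
$$I\ge2\int_0^b\bigl[Q(t)-Q(t+\xi)\bigr]dt\ge2\xi\bigl(Q(\xi_0)-Q(b)\bigr),$$
and so
$$\alpha^2\le C(1+\tau^{-2}).\tag{15}$$

(a) Since $p$ is nondecreasing, so is $e^{4t}Q(t)$ on $[0,\infty)$. Apply Lemma 3 to $M(t)=Q(\tau+1+|t|)$.

We check that the resulting $\psi$ satisfies (10). Let $L$ be the hyperbolic distance from $\gamma(t+i\eta)$ to $\gamma(t)$. Then $\cosh2L=\sec2\eta$, so $\cos^22\eta\le\min\{1,e^{-4(L-1)}\}$. Hence
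$$Q\bigl(d(0,\gamma(\zeta))\bigr)\ge Q(\tau+|t|+L)\ge M(t)\min\{1,e^{-4(L-1)}\}\ge|\psi(\zeta)|\cos^22\eta.$$

By (5), $\tau+(|t|-1)^+\le r(t)\le\tau+|t|$. Lemma 3, together with (12) applied to $Q(\tau+\cdot)$ with $\xi=1$, now shows that
$$\delta=Q\circ r-\psi\ge0,\qquad\|\delta\|_1\le548\,\bigl(Q(\tau)-Q_\infty\bigr).\tag{16}$$
Part (a) follows from (11), (15), and Lemma 4.

(b) If $p$ is not extremal, the same proof applies with $\alpha=1$. Suppose then that (9) holds, and fix $\tau_0\in(0,1]$ with $Q(\tau_0)>Q_\infty$. In view of (a), it suffices to prove $m_p\le CY_p$ for $\tau\le\tau_0$. When $\tau=0$ the function $F$ gives equality, so let $\tau>0$.

Direct calculation gives
$$p(|T(w)|)\,|T'(w)|^2=(1-\rho^2)^2\int H_a(w)^{-2}\,d\nu(a),$$
where
$$H_a(w)=1-a\rho^2-(a-\rho^2)|w|^2+2\rho(1-a)\operatorname{Im}w\ge(1-\rho^2)(1-|w|^2).$$
We replace $H_a$ by the polynomial
$$P_a(w)=1-a\rho^2-(a-\rho^2)w^2+2\rho(1-a)(\rho-iw).$$
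Since $\rho^2-a\le\rho^2(1-a)$, for $w\in\mathbb D$ we have
$$\operatorname{Re}P_a-H_a=2(a-\rho^2)(\operatorname{Im}w)^2+2\rho^2(1-a)\ge0.$$
Consequently the function
$$\psi(\zeta)=(1-w^2)^2(1-\rho^2)^2\int P_a(w)^{-2}\,d\nu(a),\qquad w=\tanh\zeta,$$
is analytic and satisfies (10).

For real $x=\tanh t$,
$$H_a(x)=(1-a\rho^2)(1-x^2)+(1-a)(1+\rho^2)x^2\ge\max\{1-a,\ (1-\rho^2)(1-ax^2)\}.$$
Write $P_a=H_a(1+\epsilon)$, where $\epsilon=2\rho\vartheta(\rho-ix)$ and $\vartheta=(1-a)/H_a\le1$. Since $\operatorname{Re}\epsilon\ge0$, the number $R=1-(1+\epsilon)^{-2}$ satisfies $|R|\le2|\epsilon|$ and $|R-2\epsilon|\le3|\epsilon|^2$. Thus
$$|\operatorname{Re}R|\le28\rho^2\vartheta,\qquad|\operatorname{Im}R|\le6|\rho|\vartheta.$$

Now put
$$\delta=Q\circ r-\psi=(1-x^2)^2(1-\rho^2)^2\int H_a^{-2}R\,d\nu(a).$$
Its real part is nonnegative by (10). Its imaginary part is odd, because $P_a(-x)=\overline{P_a(x)}$. For every $a$,
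$$\int_{\mathbb R}(1-x^2)^2(1-\rho^2)^2H_a^{-2}\vartheta\,dt\le\frac1{1-\rho^2}\int_{-1}^1\frac{1-a}{(1-ax^2)^2}\,dx\le\frac2{1-\rho^2}.$$
It follows that $\|\delta_1\|_1\le C\tau^2$ and $\|\delta_2\|_1\le C\tau$. By (15) we have $\alpha\le C/\tau$, so Lemma 4 and (11) give $m_p\le CY_p$.

(c) For $\tau\ge1$ both assertions follow from (a). Let $\tau<1$, and let $B^*$ be the function $Q\circ r$ formed with $\tau=1$, so that $Y_p^*=y[B^*]$. The function $\psi$ of part (a) satisfies $\psi\le M\le B^*\le Q\circ r$ on $\mathbb R$. By (16) and Lemma 4 with $B=B^*$, we obtain $m_p\le CY_p^*$.

Now suppose that $p$ is not real-analytic. We claim that $\int_{-b}^b(Q-B_f)\,dt$ has a positive lower bound, taken over all geodesics and all $f$ with $\mathcal Nf\le2p$. If not, choose mappings $X_n=\widetilde f_n\circ\gamma_n$ for which these integrals tend to zero. Translate and dilate so that $X_n(0)=0$ and $\lambda_{X_n}(0)=1$. By Lemma 2 the conformal factors are locally bounded above and away from zero in $\Omega$. A subsequence therefore converges, with all derivatives, to a conformal harmonic immersion $X$. Then $Q=1+\frac12S_1X$ on $(-b,b)$. The right side is real-analytic, contrary to the choice of $b$.

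Thus Lemma 4 applies to $B=B_f$ with $\alpha\le C$. Take $\delta=(B_f-B^*)^+$, for which
$$\|\delta\|_1\le\int_{\mathbb R}\bigl[Q(|t|)-Q(|t|+1)\bigr]dt\le2Q(0).$$
By Sturm comparison and (6),
$$Y_p^*\le y[B_f-\delta]\le C\,y[B_f]\le C\,D_f(z_1,z_2).\qquad∎$$

We add three remarks.

First, the gain over the earlier estimates can be arbitrarily large. Take $p=2(1-x^2)^{-1}$, $z_1=x$, and $z_2=ix$, and let $x\to1$. Then $\tau$ stays away from zero, and Lemma 4 with $B=\delta=Q\circ r$ gives $\sinh d\le CY_p$. So Theorem 1 bounds $|\widetilde f(z_1)-\widetilde f(z_2)|\{\lambda(z_1)\lambda(z_2)\}^{-1/2}$ below by a positive constant. Theorem A gives only $O\bigl((1-x)^2\log\frac1{1-x}\bigr)$, and its version with $d_F$ gives $O(1-x)$.

Second, part (b) does not extend to all nondecreasing Nehari functions. Let $p$ be extremal with $Q$ nonconstant, and consider the pair $-x,x$. Variation of parameters and Sturm comparison give
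$$\frac{Y_p^*}{Y_p}\ge1+\int_{t_1}^{t_2}(Q-B^*)\,y_0^2\,\frac{F(x)^2-\mathcal F^2}{2F(x)}\,dt.$$
This tends to infinity as $x\to1$, because $F(1)=\infty$. By (c), the ratio $m_p/Y_p$ is therefore unbounded whenever such a $p$ is not real-analytic. The extremal multiple of $1+|x|^3$ is an example.

Third, the exponential factor in (b) cannot in general be omitted. For $p=\pi^2/4$, Lemma 1 along the straight segment shows that $m_p$ is attained by a rotation of $\tan(\pi z/2)$. If the pair does not lie on a diameter, then $B_f\not\equiv Q\circ r$ on $[t_1,t_2]$ for this function. Hence $m_p>Y_p$ by (6).

## §4. Upper bounds and covering theorems.

For analytic functions, the following estimate is the upper bound of [5].

**Theorem 3.** *Let $f$ be a harmonic mapping satisfying (7) for some $c\ge0$, and let $\beta=\sqrt{1+c}$. Then*
$$D_f(z_1,z_2)\le\frac1\beta\sinh\bigl(\beta\,d(z_1,z_2)\bigr).$$
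*Equality holds at all real pairs for $f(z)=\bigl(\frac{1+z}{1-z}\bigr)^\beta$.*

The authors of [7] note that Theorem A does not yield a covering theorem. They prove one in the surface metric, assuming that $p$ is nondecreasing. It involves the function $G(x)=\int_0^xu_1^{-2}$, where $u_1''=pu_1$, $u_1(0)=1$, and $u_1'(0)=0$. Part (a) below is a covering theorem in the Euclidean metric, with constants that are not sharp. Part (b) gives the estimate of [7] for every Nehari function.

**Theorem 4.** *Let $p$ be any Nehari function, let $\beta=\sqrt{1+p(0)}$, and suppose that $\mathcal Nf(z)\le2p(|z|)$.*

(a) *With $d=d(z_1,z_2)$,*
$$|\widetilde f(z_1)-\widetilde f(z_2)|\ge\frac{d}{18+43\beta d}\,\lambda^*(z_2).$$
*In particular, $\liminf_{|z|\to1}|\widetilde f(z)-\widetilde f(0)|\ge\lambda(0)/(43\beta)$.*

(b) *For $|z|=x$,*
$$\lambda(z)\ge\frac{\lambda(0)G'(x)}{\bigl(1+|\sigma_z(0)|G(x)\bigr)^2}.$$
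*Hence every path from $0$ to the circle $|z|=x$ has a lift of length at least $\lambda(0)G(x)/(1+|\sigma_z(0)|G(x))$.*

The proofs of Theorem 3 and Theorem 4(a) use a vector Riccati equation along the geodesic. The vector in question is related to the best Möbius approximations studied in [8].

On the real axis let $e_1=X_t/\lambda_X$, $e_2=X_\eta/\lambda_X$, and $e_3=e_1\times e_2$. Subscripts on vectors will denote components in this frame. Write $A=s_1-is_2$ and $\mathbf s=s_1e_1+s_2e_2$, so that $|\mathbf s|\le\beta$ by Lemma 2. The frame equations are
$$e_1'=-2s_2e_2+\kappa_1e_3,\qquad e_2'=2s_2e_1+\kappa_2e_3,$$
and $\kappa_1^2+\kappa_2^2=\mu^2$ because the surface is minimal. From (8) we obtain $\mathbf s'=|\mathbf s|^2e_1-W$, where
$$W=\bigl(1-\tfrac14\mu^2-\operatorname{Re}\psi\bigr)e_1+(\operatorname{Im}\psi)\,e_2-(\kappa_1s_1+\kappa_2s_2)\,e_3.$$
Also by (8), $|\psi|\le c-\frac14\mu^2$ and $\mu\le2\beta$. Therefore
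$$|W+\beta^2e_1|^2\le\bigl(2\beta^2-\tfrac12\mu^2\bigr)^2+\mu^2\beta^2\le4\beta^4.\tag{17}$$

Where $X(t)\ne X(t_1)$, define
$$E=\lambda_X\frac{X-X(t_1)}{|X-X(t_1)|^2},\qquad V=E-\mathbf s,\qquad v(t)=D_f(z_1,\gamma(t)).$$
Differentiation gives $v'=V_1v$ and $E'=2s_1E+|E|^2e_1-2E_1E$. Hence
$$V'=\bigl(|V|^2+2\langle V,\mathbf s\rangle\bigr)e_1-2V_1(V+\mathbf s)+W.$$
With $n=V/|V|$ where $V\ne0$, it follows that
$$|V|'=-V_1|V|+\langle n,W\rangle,\qquad V_1'=|V|^2-2V_1^2+W_1+\kappa_1V_3.\tag{18}$$

*Proof of Theorem 3.* Let $Z=\max\{v|V|,\beta v\}$. The function $v^2|V|^2$ extends smoothly across the isolated zeros of $v$, where it equals $\lambda_X/\lambda_X(t_1)$. So $Z$ is locally Lipschitz, $Z(t_1)=1$, and $v'\le Z$ almost everywhere. We claim that, almost everywhere,
$$(Z+\beta v)'\le\beta(Z+\beta v).$$
On the set where $|V|\le\beta$, we have $Z=\beta v$ and $v'\le\beta v$, so the claim holds. Where $|V|>\beta$, (18) gives $Z'=v\langle n,W\rangle$, while $v'=n_1Z$ and $Z\ge\beta v$. By (17),
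$$\begin{aligned}(Z+\beta v)'-\beta(Z+\beta v)&=v\langle n,W\rangle-\beta(1-n_1)Z-\beta^2v\\&\le v\bigl(\langle n,W+\beta^2e_1\rangle-2\beta^2\bigr)\le0.\end{aligned}$$
It follows that $v'+\beta v\le Z+\beta v\le e^{\beta(t-t_1)}$. Integration gives $v(t_2)\le\beta^{-1}\sinh\beta d$.

For the stated example, $f(\tanh\zeta)=e^{2\beta\zeta}$. Thus $\psi=-c$, so (7) holds, and equality is immediate. ∎

*Proof of Theorem 4.* (a) By Theorem 1, $v>0$ for $t>t_1$. Since $v''\ge(1-Q)v$, the Wronskian $v'y_0-vy_0'$ is nondecreasing, and it is positive at $t_1$. So $V_1>y_0'/y_0$. The function $k=-y_0'/y_0$ is finite on $\mathbb R$ and satisfies $k'\ge k^2-1$, which forces $k\le1$. Hence $V_1\ge-1$.

Let $\Phi=|V|-\frac12V_1$, so that $\frac12|V|\le\Phi\le\frac32|V|$. By (17), $|W|\le3\beta^2$. Then (18) gives
$$\begin{aligned}\Phi'&\le-\tfrac12|V|^2-V_1(|V|-V_1)+\tfrac12\mu|V|+\tfrac32|W|\\&\le-\tfrac12|V|^2+3\beta|V|+\tfrac92\beta^2.\end{aligned}$$
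Wherever $\Phi\ge21\beta$ we have $|V|\ge14\beta$, and so $\Phi'\le-\frac14|V|^2\le-\frac19\Phi^2$. Therefore $\Phi(t_2)\le\max\{21\beta,9/d\}$. Consequently
$$\frac{\lambda^*(z_2)}{|\widetilde f(z_1)-\widetilde f(z_2)|}=|E(t_2)|\le2\Phi(t_2)+\beta\le43\beta+\frac{18}d.$$

(b) After a rotation we may work on the radius $[0,1)$. Put $u=\lambda^{-1/2}$ and $R=\frac12\mathcal Sf+\frac14\lambda^2|K|$, so that $|R|\le p$ by (4). Differentiating in $x$ gives
$$u'=-u\operatorname{Re}\sigma_z,\qquad(u\sigma_z)'=i(\operatorname{Im}\sigma_z)\,u\sigma_z+Ru.$$
Hence $u'\le|u\sigma_z|$, and $|u\sigma_z|'\le pu$ almost everywhere. It follows that
$$u(x)\le u(0)\bigl(1+|\sigma_z(0)|x\bigr)+\int_0^x(x-s)\,p(s)u(s)\,ds.$$
The kernel is nonnegative, so $u$ is at most the solution of the corresponding integral equation. That solution is $u(0)\,u_1\,(1+|\sigma_z(0)|G)$. This proves the bound for $\lambda$, and integrating it along a path gives the last assertion. ∎
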